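\documentclass[11pt]{iopart}
\usepackage{iopams}
\def\rmd{{\rm d}}
\def\yr{{\rm yr}}
\newcommand{\erf}[1]{(\ref{#1})}

\begin{document}

\title{Separating the black hole mass function from the inspiral rate using
LISA EMRI timing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Counts of extreme mass ratio inspirals (EMRIs) measure only the product of the
number density of massive black holes and the inspiral rate per black hole,
${\cal R}$. We show that, for inspirals formed in relaxed cusps, the same
waveforms measure ${\cal R}$ separately. The stellar mass black holes whose
scattering produces EMRIs also make the central black hole recoil, which delays
the signal by a varying amount of order a second. We derive the spectrum of
this delay for any isotropic Keplerian cusp. In a Bahcall--Wolf cusp it falls
as $f^{-19/6}$, and ${\cal R}$ scales as the $6/5$ power of its amplitude. We
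construct an unbiased estimator of the amplitude and prove a bound on its
variance that allows for the fit of the source parameters and for the small
number of perturbers. The mass function is therefore identifiable from
gravitational wave data alone. For $N$ slowly evolving generic inspirals into
$10^6M_\odot$ black holes at ${\cal R}\approx400\,$Gyr$^{-1}$, we find a
benchmark statistical error of $5/\sqrt N$ in $\ln{\cal R}$. The bound that
holds for an arbitrary rate of orbital evolution is about thirty times weaker.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
The Laser Interferometer Space Antenna (LISA) will observe compact objects of
mass $\mu$ spiralling into massive black holes (MBHs) of mass
$M\sim10^5$--$10^7M_\odot$. These extreme mass ratio inspirals (EMRIs) give
precise masses for quiescent black holes that are hard to find by other
means~\cite{AK,Babak}. Gair~\cite{Gair} described the detector through the
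observable lifetime $\tau$ of a source. In his prescription the expected
distribution of events is
\begin{equation}
\frac{\rmd N_{\rm LISA}}{\rmd\ln M}=n(M)\,{\cal R}(M)\,{\cal V}(M),\qquad
{\cal V}(M)=\int\langle\tau\rangle\frac{\rmd V_c}{\rmd z}\,\rmd z .
\label{counts}
\end{equation}
Here $n$ is the comoving density of MBHs per unit $\ln M$, ${\cal R}$ is the
inspiral rate per MBH, $V_c$ is the comoving volume, and the average is over
the remaining source parameters. Only the product $n{\cal R}$ appears. If
$n\propto M^\alpha$ and ${\cal R}\propto M^\beta$, the counts determine
$\alpha+\beta$ but neither slope, as was pointed out in~\cite{Gair}. This is a
serious restriction, because ${\cal R}$ is uncertain by about two orders of
magnitude.

Later work has greatly improved the calculation of ${\cal V}$ and the
statistical treatment of the catalogue, but has kept this structure. Gair, Tang
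and Volonteri~\cite{GTV} forecast constraints on the mass function for an
assumed ${\cal R}(M)$. Current studies use detailed population models,
relativistic waveforms and emulated selection
functions~\cite{Babak,CBW,Singh1,Oliver}. The recent joint analysis of EMRIs
and tidal disruptions by Singh {\it et al}~\cite{Singh2} takes its rates per
galaxy from simulations of nuclei whose densities are set by scaling relations.
We know of no method that obtains ${\cal R}$ from the EMRI data themselves.

In this paper we give such a method. It supplements Eq.~\erf{counts} with a
second observable, the variance of the light travel time from the recoiling
MBH. This variance depends on the density of the surrounding cusp and not on
$n$. It weights each neighbour by the square of its mass, as two-body
relaxation does, and so it fixes ${\cal R}$. Stellar dynamics is still needed
to convert a density into a rate, but the density is measured instead of
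assumed.

Several of the ingredients have precedents. Yunes, Miller and
Thornburg~\cite{YMT} studied the Doppler shift of an EMRI due to a second MBH.
Broderick, Loeb and Reid~\cite{BLR} derived an approximate spectrum for the
cusp-driven displacement of Sgr~A*. The granularity of that cusp has been
studied through S2 and pulsar orbits~\cite{Bordoni,HuShao}, and related to
inspiral rates by Caputo and Domcke~\cite{CD}. Bonga, Yang and
Hughes~\cite{BYH} proposed tidal resonances as a probe of very close neighbours
of an EMRI. The absorption of red noise by a parameter fit is familiar from
pulsar timing~\cite{BNR}, and weak stochastic distortions have been stacked
over LISA catalogues in the context of lensing~\cite{CUZ}. The new results here
are the exact delay spectrum, the variance bound for its estimator, and the
resulting separation of $n$ from ${\cal R}$.

In Section~\ref{sens} we derive the spectrum and determine how much of the
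delay survives a waveform fit. In Section~\ref{rates} we relate the delay to
the inspiral rate, invert Eq.~\erf{counts} and estimate the precision. In
Section~\ref{app} we discuss the consequences for a census of black holes and
the limitations of the calculation.

\section{LISA sensitivity to black hole recoil}
\label{sens}
We model the neighbours of the MBH as an isotropic Poisson population on bound
Keplerian orbits with random phases. For a Poisson population, selecting a host
because one member is an observed EMRI does not change the distribution of the
others. We first give all the objects the mass $\mu$ of the inspiralling body,
and write $\eta=\mu/M$. Let $N(P)$ be the mean number with orbital period below
$P$, and let $a(P)=(GMP^2/4\pi^2)^{1/3}$. The black holes that dominate
relaxation near the MBH are expected to form a Bahcall--Wolf cusp, with density
proportional to $r^{-7/4}$~\cite{BW,HA06}. We then have
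\begin{equation}
N(P)=\frac{\epsilon}{\eta}\left(\frac{P}{1\,\yr}\right)^{5/6},
\label{cusp}
\end{equation}
where $\epsilon M$ is the mean mass on orbits shorter than a year. The unknown
to be measured is $\epsilon$. Times and frequencies refer to the source frame
unless stated otherwise. We assume Gaussian detector noise and accurate vacuum
templates, and work in the usual linear signal approximation.

\subsection{Delay spectrum}
\label{spectrum}
A neighbour at ${\bf r}_i$ gives the MBH and its inspiralling companion the
common acceleration $G\mu{\bf r}_i/r_i^3=-\eta\ddot{\bf r}_i$, to leading order
in $\eta$. The waveform $h(t)$ therefore becomes $h(t-\delta(t))$, with
\begin{equation}
\delta(t)=\frac{\eta}{c}\sum_i{\bf n}\cdot{\bf r}_i(t)
\label{delay}
\end{equation}
and ${\bf n}$ the direction to the observer. We may ignore terms that are
constant or linear in $t$, since these are equivalent to a shift of the time
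origin and a rescaling of the masses.

For an orbit of eccentricity $e$ and mean anomaly $l$, the two coordinates in
the orbital plane, in units of $a$, are
\[
\fl -\frac{3e}{2}+\sum_{k\ge1}\frac{2}{k}J_k'(ke)\cos kl ,\qquad
\sum_{k\ge1}\frac{2\sqrt{1-e^2}}{ke}J_k(ke)\sin kl .
\]
The mean square of the $k$th harmonic of ${\bf r}$ is thus $a^2C_k(e)$, where
\begin{equation}
C_k(e)=\frac{2}{k^2}\left[J_k'(ke)^2+\frac{1-e^2}{e^2}J_k(ke)^2\right].
\end{equation}
Isotropy gives the eccentricity distribution $2e\,\rmd e$ at every period.
Bessel's equation implies $(xJ_kJ_k')'=xJ_k'^2+(k^2/x-x)J_k^2$, an identity of
the kind used for Coulomb radiation~\cite{LL}. With $x=ke$ the average is
therefore the integral of a total derivative,
\begin{equation}
\bar C_k=\int_0^12e\,C_k(e)\,\rmd e=\frac{4J_k(k)J_k'(k)}{k^3}.
\end{equation}
As a check, the values $\bar C_k=0.5723,\,0.0395,\,0.0081,\ldots$ sum to $5/8$.
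This is the average of $1-3e^2/4$, the variance of ${\bf r}/a$ around an orbit.

Projection onto ${\bf n}$ gives a factor $1/3$, and the powers of independent
objects add. The one-sided spectrum of the delay is then, for any $N(P)$,
\begin{equation}
fS(f)=\frac{\eta^2}{3c^2}\sum_{k\ge1}\bar C_k
\left[a(P)^2\frac{\rmd N}{\rmd\ln P}\right]_{P=k/f}.
\label{Sgen}
\end{equation}
For the cusp~\erf{cusp} the bracket is proportional to $P^{13/6}$, so
\begin{equation}
\fl fS(f)=\frac{5\xi}{18}\,N(1/f)\left[\frac{\eta\,a(1/f)}{c}\right]^2,\qquad
\xi=4\sum_{k\ge1}\frac{J_k(k)J_k'(k)}{k^{5/6}}=1.130 .
\label{SBW}
\end{equation}
The first eight terms of $\xi$ contribute $0.986$. The remaining $0.144$
follows from $4J_k(k)J_k'(k)\simeq0.735k^{-1}-0.160k^{-5/3}$. Numerically,
\begin{equation}
\fl fS(f)=0.156\,{\rm s}^2\left(\frac{\epsilon}{2\times10^{-5}}\right)
\left(\frac{\mu}{10M_\odot}\right)\left(\frac{M}{10^6M_\odot}\right)^{-1/3}
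\left(\frac{f}{1\,\yr^{-1}}\right)^{-13/6}.
\label{Snum}
\end{equation}
The relevant neighbours lie at about $100\,$AU or more. At such distances their
tidal effect on the inspiral is negligible in comparison with the delay, and
their gravitational redshift is suppressed by $v/c\sim10^{-2}$.

\subsection{SNR calculation}
\label{SNRcalc}
Let $(\cdot|\cdot)$ be the noise-weighted inner product. Subtracting a template
whose parameters are wrong by $\Delta\theta^b$ leaves the residual
$-\dot h\,\delta+\Delta\theta^b\partial_bh+{\rm noise}$. We take its inner
product $y$ with a filter $F$ that is orthogonal to every $\partial_bh$. The
parameter errors drop out, leaving
\begin{equation}
y=\int_0^Tu(t)\,\delta(t)\,\rmd t+y_{\rm n}.
\label{ydef}
\end{equation}
Here $T$ is the length of the data segment, $u$ is the response of the filter
to a delay, and $y_{\rm n}$ is Gaussian with variance $\sigma^2=(F|F)$. We
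normalise $F$ so that $\int u^2\rmd t=1$. Constant and linear delays are
parameter changes, so $\int u\,\rmd t=\int tu\,\rmd t=0$. The first term in
Eq.~\erf{ydef} has zero mean and variance
\begin{equation}
s=\int_0^\infty S(f)\,|\tilde u(f)|^2\,\rmd f\equiv g\,S(1/T).
\label{sdef}
\end{equation}
The integral converges because $\tilde u=O(f^2)$ at low frequency. The number
$g$ depends only on the shape of $u$. The mean squared signal-to-noise ratio
(SNR) of the delay is $\lambda=s/\sigma^2$.

The ratio $s/\epsilon$ is known once $M$ and $\mu$ have been measured. Each
event therefore supplies an unbiased estimate of the cusp density,
\begin{equation}
\hat\epsilon=\frac{y^2-\sigma^2}{s/\epsilon}.
\label{est}
\end{equation}
Only a few neighbours contribute, so we cannot treat $\delta$ as Gaussian. If
$y_1$ is the contribution of one object to $y$, Campbell's
theorem~\cite{Kingman} gives the fourth cumulant
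$\kappa_4=\int y_1^4\,\rmd N$, while $s=\int y_1^2\,\rmd N$. Hence
$\kappa_4\le y_{\max}^2s$ for any upper bound $y_{\max}$ on $|y_1|$. Since
${\rm Var}(y^2)=2(\sigma^2+s)^2+\kappa_4$, we obtain
\begin{equation}
\frac{{\rm Var}\,\hat\epsilon}{\epsilon^2}\le
2\left(1+\frac1\lambda\right)^2+B,\qquad B=\frac{y_{\max}^2}{s}.
\label{var}
\end{equation}

Both $s$ and $y_{\max}$ are controlled by one frequency. Define
\begin{equation}
U(t)=\int_0^tu\,\rmd t',\qquad
f_u=\frac{1}{2\pi\|U\|},\qquad \|U\|^2=\int_0^TU^2\,\rmd t .
\end{equation}
The measure $2|\tilde u|^2\rmd f$ on $f>0$ has unit mass. Because $U(T)=0$,
Parseval's theorem shows that the mean of $f^{-2}$ in this measure is
$f_u^{-2}$. Jensen's inequality for the convex function $x^{19/12}$ then gives
\begin{equation}
g\ge\frac12(f_uT)^{-19/6}.
\label{gbound}
\end{equation}

To bound $y_1$, let $X={\bf n}\cdot{\bf r}$. Every bound orbit has
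$|\dot X|\le(2GM/r)^{1/2}\le(2GM/|X|)^{1/2}$. The quantity
$\psi={\rm sgn}(X)|X|^{3/2}$ therefore changes at a rate of at most
$3(GM/2)^{1/2}$. Using $|\Delta X|\le2^{1/3}|\Delta\psi|^{2/3}$, we find
\begin{equation}
|X(t)-X(t')|\le(9GM)^{1/3}|t-t'|^{2/3}.
\label{holder}
\end{equation}
The positive and negative parts of $u$ have the same integral
$m\le\sqrt T/2$. Pair their elements in order of time. The mean separation of a
pair is $m^{-1}\int|U|\,\rmd t\le\sqrt T\|U\|/m$. By Eq.~\erf{holder} and the
concavity of $x^{2/3}$,
\[
\fl\left|\int uX\,\rmd t\right|\le
m\,(9GM)^{1/3}\left(\frac{\sqrt T\|U\|}{m}\right)^{2/3}
\le\sqrt T\left(\frac{9GM\|U\|^2}{2}\right)^{1/3}.
\]
Since $GM\|U\|^2=a(1/f_u)^3$, we may take
\begin{equation}
\fl y_{\max}^2=\left(\frac92\right)^{2/3}T
\left[\frac{\eta\,a(1/f_u)}{c}\right]^2,\qquad
B=\frac{8.68\,(f_uT)^{-4/3}}{g\,N(T)}\le\frac{17.4\,(f_uT)^{11/6}}{N(T)} .
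\label{Bbound}
\end{equation}
This covers all periods and eccentricities, including close pericentre
passages.

\subsection{Observable delays}
\label{obsdelay}
It remains to construct the filter. For functions $u$ and $v$ that vary slowly
compared with the waveform,
\begin{equation}
(\dot hu|\dot hv)=\int w\,u\,v\,\rmd t,\qquad
w(t)=\sum_j(2\pi f_j)^2\frac{\rmd\rho_j^2}{\rmd t},
\end{equation}
where $f_j$ and $\rho_j$ are the frequency and SNR of the $j$th waveform
harmonic. We write $\int w\,\rmd t=(2\pi f_{\rm rms}\rho)^2$, with $\rho$ the
total SNR. The filter $F=-\dot h\,u/w$ has response $u$ and noise variance
$\sigma^2=\int u^2w^{-1}\rmd t$. It is automatically orthogonal to a change of
distance, because $\dot h$ is in quadrature with $h$.

We first give a construction that works for every waveform family. Suppose
that there are $K$ parameters other than the distance, and that $w\ge w_0>0$ on
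the segment. Orthogonality imposes $K$ linear conditions on $u$. One of these
is $\int u\,\rmd t=0$, which holds for each of the functions $\cos(k\pi t/T)$,
$k=1,\ldots,K$. Some normalised combination of these $K$ functions satisfies
the other $K-1$ conditions. Their integrals are orthogonal sines, so
$\|U\|\ge T/(K\pi)$ and $f_uT\le K/2$. Equations~\erf{gbound} and~\erf{Bbound}
give
\begin{equation}
\lambda\ge\frac{w_0}{2}\,S\!\left(\frac{K}{2T}\right),\qquad
B\le\frac{17.4}{N(T)}\left(\frac K2\right)^{11/6}.
\label{worst}
\end{equation}
No fit with finitely many parameters can therefore remove the signal, and the
variance~\erf{var} is always finite. For a non-spinning companion, $K=13$ on a
generic Kerr orbit and $K=9$ on the circular equatorial orbits used
in~\cite{Gair}.

Equation~\erf{worst} allows every parameter to imitate a delay perfectly. A
generic orbit does better, because it has three phases and a delay must shift
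all three together. We can evaluate the gain when $T$ is short compared with
the time to plunge, $\tau_{pl}$. For this calculation we keep the annual
Doppler delay of the detector but neglect the modulation of its antenna
pattern, so that $w$ is constant.

Assume that the map from the two masses, the spin and the three orbital
elements to the three frequencies and their time derivatives is non-singular.
The three phases and their first two derivatives at $t=T/2$ can then serve as
the nine parameters that govern the phasing. Varying one of them changes each
phase by a polynomial of degree at most two, up to relative corrections of
order $T/\tau_{pl}$. The other parameters change the constant amplitudes and
phases of the harmonics, or add an annual sinusoid to the delay. Now take $u$
to be the normalised Legendre polynomial of degree $\ell=3$ on $[0,T]$. It is
orthogonal to all quadratics, and
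\begin{equation}
|\tilde u(f)|^2=(2\ell+1)\,T\,j_\ell^2(\pi fT),\qquad
\|U\|^2=\frac{T^2}{2(2\ell-1)(2\ell+3)} .
\end{equation}
It is also orthogonal to the annual sinusoids if the observed duration is
$4.36\,$yr, for which $j_3(\pi T/\yr)=0$. The projection needed to make $F$
exactly orthogonal to the $\partial_bh$ thus vanishes as $T/\tau_{pl}\to0$. A
circular equatorial orbit has one phase and five phasing parameters. The same
argument, using four derivatives of that phase, gives $\ell=5$ and a duration
of $4.13\,$yr.

For these filters Eq.~\erf{sdef} is a Weber--Schafheitlin
integral~\cite{Watson}. With $\nu=19/6$,
\begin{equation}
\fl g_\ell=(2\ell+1)\,\pi^{\nu-1}\!\int_0^\infty\frac{j_\ell^2(x)}{x^\nu}\,\rmd x
=\frac{(2\ell+1)\,\pi^\nu\,\Gamma(\nu+1)\,\Gamma(\ell+\frac{1-\nu}{2})}
{2^{\nu+2}\,\Gamma(1+\frac\nu2)^2\,\Gamma(\ell+\frac{3+\nu}{2})} ,
\end{equation}
so $g_3=0.190$ and $g_5=0.0388$. Using $\lambda=w\,g\,S(1/T)$, we find
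\begin{eqnarray}
\fl\lambda=0.41\,\frac{g}{g_3}\left(\frac{\rho}{30}\right)^2
\left(\frac{f_{\rm rms}}{4\,{\rm mHz}}\right)^2
\left(\frac{T}{4.36\,\yr}\right)^{13/6}\nonumber\\
\times\left(\frac{\epsilon}{2\times10^{-5}}\right)
\left(\frac{\mu}{10M_\odot}\right)\left(\frac{M}{10^6M_\odot}\right)^{-1/3}.
\label{lambda}
\end{eqnarray}
If $f_{\rm rms}$ and $T$ are replaced by their observed values, the right-hand
side acquires only a factor $(1+z)^{-1/6}$. The reference values correspond to
a residual phase of $0.02\,$rad. This is too small to affect which events are
detected, but it can be measured by combining events.

\section{EMRI rates and the black hole mass function}
\label{rates}
We now express ${\cal R}$ in terms of $\epsilon$, using standard loss cone
theory in the diffusive limit~\cite{CK,HA05,Rom}. We include the calculation
because the normalisation matters. Let $j^2=1-e^2$ and $r_g=GM/c^2$. The
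distribution of nearly radial orbits diffuses under the operator
$D\,\partial_{j^2}(j^2\partial_{j^2})$, where $D$ is the orbit average of
$r^2\langle\Delta v_\perp^2\rangle/(GMa)$. For an isotropic phase space number
density ${\cal F}$, the local coefficient is~\cite{BT}
\[
\fl\langle\Delta v_\perp^2\rangle=\frac{32\pi^2}{3}G^2\mu^2\ln\Lambda
\left[\int_0^v\left(\frac{3v'^2}{v}-\frac{v'^4}{v^3}\right){\cal F}\,\rmd v'
+2\int_v^\infty v'{\cal F}\,\rmd v'\right],
\]
with $\ln\Lambda$ the Coulomb logarithm. In the cusp~\erf{cusp}, ${\cal F}$ is
proportional to the $1/4$ power of the binding energy, and
$2\pi^2(GM)^2P{\cal F}=\rmd N/\rmd\ln a=5N/4$. A radial orbit spends a fraction
$(2/\pi)[x/(1-x)]^{1/2}\rmd x$ of its time at $x=r/2a$. Averaging gives
\begin{equation}
Z\equiv\frac{DP}{\eta}=A\,\eta N(P),\qquad A=\frac{40}{3}\,b\ln\Lambda,
\label{Zdef}
\end{equation}
where
\[
\fl b=\frac2\pi\int_0^1\frac{x^{5/4}}{\sqrt{1-x}}\left[\frac85x^{5/4}
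+(1-x)\int_0^1(3q^{1/2}-q^{3/2})\,[1-(1-x)q]^{1/4}\,\rmd q\right]\rmd x .
\]
A binomial expansion of the last factor reduces this to beta functions, and
$b=1+(2/\pi)(0.3632-0.0208-0.0028-0.0008-\cdots)=1.215$.

The steady distribution is proportional to $\ln(j^2/j_0^2)$, where
$j_0^2=16r_g/a$ marks the loss cone. The flux per unit $\ln P$ is then
$(5/6)ND/L$, with $L=\ln(1/j_0^2)-1$. As usual, we treat $L$ and $\ln\Lambda$
as constants over the range of periods that contributes.

Gravitational radiation shrinks a nearly radial orbit at almost fixed
semi-latus rectum $p=aj^2$. The limit $e\to1$ of Peters'
formula~\cite{Peters} gives
\begin{equation}
\frac{|\dot a|/a}{D/j^2}=\frac{340\pi}{3Z}\left(\frac{r_g}{p}\right)^{5/2}
\label{ratio}
\end{equation}
for the ratio of the inspiral and diffusion rates. This depends on $a$ and
$\epsilon$ only through $Z$. The same is true with relativistic energy losses,
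since the energy radiated in a nearly parabolic passage is $\eta\mu c^2$ times
a function of $p/r_g$. Changing $\epsilon$ therefore only rescales $a$ in the
steady-state problem near the loss cone. The fraction of the flux that ends in
EMRIs rather than direct plunges is consequently a function $\Psi(Z)$, which
falls from one to zero as $Z$ increases.

We define $Z_c$ by $\int_0^\infty Z^{-1/5}\Psi\,\rmd Z=(5/4)Z_c^{4/5}$. Using
$P=(Z/A\epsilon)^{6/5}\,\yr$ to integrate the flux, we obtain
\begin{equation}
\fl{\cal R}=\frac{(A\epsilon)^{6/5}}{AL\,\yr}\int_0^\infty Z^{-1/5}\Psi\,\rmd Z
=\kappa\,\epsilon^{6/5}\,\yr^{-1},\qquad
\kappa=\frac{5A^{1/5}Z_c^{4/5}}{4L}.
\label{rate}
\end{equation}
The exponent does not depend on the form of $\Psi$. To estimate $\kappa$ we
adopt a sharp transition~\cite{HA05}, placed where the ratio~\erf{ratio} equals
one at $p=16r_g$. This gives $Z_c=0.35$. For $M=10^6M_\odot$ and
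$\mu=10M_\odot$ we take $\ln\Lambda=11.5$. At $\epsilon=2\times10^{-5}$ the
transition is then at $P\approx230\,$yr, where $L\approx9$. Thus
$\kappa\approx0.17$ and
\begin{equation}
{\cal R}\approx390\,{\rm Gyr}^{-1}
\left(\frac{\epsilon}{2\times10^{-5}}\right)^{6/5}.
\label{ratenum}
\end{equation}
We can test this against the Fokker--Planck model of Hopman and
Alexander~\cite{HA06}. It has $150$ black holes of $10M_\odot$ within
$0.01\,$pc of a $3\times10^6M_\odot$ MBH. Normalising Eq.~\erf{cusp} there
gives $340\,$Gyr$^{-1}$, compared with their $250\,$Gyr$^{-1}$.

Combining Eqs.~\erf{counts} and~\erf{rate} gives our main result,
\begin{equation}
n(M)=\frac{1\,\yr}{\kappa\,\epsilon(M)^{6/5}\,{\cal V}(M)}\,
\frac{\rmd N_{\rm LISA}}{\rmd\ln M},\qquad
\beta=\frac65\frac{\rmd\ln\epsilon}{\rmd\ln M},
\label{main}
\end{equation}
where the second expression omits the slow, calculable variation of the
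logarithms in $\kappa$. Different events have independent cusps. By
Eqs.~\erf{var} and~\erf{worst}, a weighted mean of the $\hat\epsilon$ in a mass
bin converges to $\epsilon(M)$ as the catalogue grows. Two populations with the
same $n{\cal R}$ but different ${\cal R}$ can therefore be distinguished. The
counts give $\alpha+\beta$ and the delays give $\beta$, which does not depend
on the constant $Z_c$.

The result extends to a spectrum of masses $\mu_k$ with a common radial slope.
Both $S$ and $D$ are sums of $\mu_k^2N_k$, so they depend on the same quantity,
$W=\sum_k\eta_k\epsilon_k$. Species $k$ has $Z=A(W/\eta_k)(P/\yr)^{5/6}$, and
repeating the flux integral gives
${\cal R}_k=\kappa(\eta_k\epsilon_k/W)(W/\eta_k)^{6/5}\,\yr^{-1}$. Hence
\begin{equation}
\sum_k\eta_k^{6/5}{\cal R}_k=\kappa\,W^{6/5}\,\yr^{-1}.
\end{equation}
The delays measure $W$ and the counts measure each $n{\cal R}_k$, so $n$ is
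again determined. In Eq.~\erf{Bbound}, $y_{\max}$ must now be evaluated for the
heaviest species.

We can also allow $\epsilon$ to vary arbitrarily between hosts of the same
mass. Hosts enter the catalogue in proportion to their rates, so the delays
measure
$\bar\epsilon=\langle\epsilon^{11/5}\rangle/\langle\epsilon^{6/5}\rangle$,
where the averages are over all MBHs. Jensen's inequality gives
$\langle\epsilon^{11/5}\rangle\ge\langle\epsilon^{6/5}\rangle^{11/6}$, and so
\begin{equation}
\kappa\,\bar\epsilon^{\,6/5}\,\yr^{-1}\ge\langle{\cal R}\rangle .
\label{scatter}
\end{equation}
Equation~\erf{main} is then a lower bound on $n(M)$, whatever the scatter and
whatever fraction of MBHs lack a cusp. If the distribution of
$\epsilon/\bar\epsilon$ is independent of $M$, the inferred $n$ is low by a
constant factor and the slope $\alpha$ is unaffected.

To estimate the precision, we return to a single species without scatter. We
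weight each event by the reciprocal of the bound~\erf{var}, evaluated at a
fiducial $\epsilon$. When that value is correct, the fractional variance of the
weighted mean is at most the reciprocal of the summed weights. With
$\zeta^2=1+B/2$, each weight is at least $\lambda^2/[2(1+\zeta\lambda)^2]$. We
take the Euclidean SNR distribution $3\rho_0^3\rho^{-4}\rmd\rho$ above a
threshold $\rho_0$, at which $\lambda=\lambda_0$. Integrating, the mean weight
is at least
\begin{equation}
I=\frac{3x^{3/2}}{4\zeta^2}\left[\arctan\frac{1}{\sqrt x}
-\frac{\sqrt x}{1+x}\right],\qquad x=\zeta\lambda_0 .
\label{info}
\end{equation}
For a large number $N_{\rm ev}$ of events, the statistical error is therefore
\begin{equation}
\Delta\ln{\cal R}\le\frac{C}{\sqrt{N_{\rm ev}}},\qquad C=\frac{6}{5\sqrt I}.
\label{error}
\end{equation}
Table~\ref{tab1} lists $C$ for a benchmark source. The middle rate is close to
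the reference rate of~\cite{Gair}, and the threshold is the one adopted there.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
&&&&\multicolumn{3}{c|}{$C$ at ${\cal R}$ (Gyr$^{-1}$) of}\\\cline{5-7}
Orbit and evolution&$g$&$\lambda_0$&$B$&40&390&4000\\\hline
Generic, slow ($\ell=3$)&0.190&0.41&3.9&18&5.0&2.3\\
Circular, slow ($\ell=5$)&0.0388&0.074&10.5&61&14&3.9\\\hline
Circular, arbitrary ($K=9$)&0.00427&0.0092&40&310&63&13\\
Generic, arbitrary ($K=13$)&0.00133&0.0029&79&780&155&31\\\hline
\end{tabular}
\end{center}
\caption{The coefficient in Eq.~\erf{error} for $M=10^6M_\odot$,
$\mu=10M_\odot$, $\rho_0=30$, $f_{\rm rms}=4\,$mHz and $z\ll1$. The duration is
$4.36\,$yr, or $4.13\,$yr in the second row. The three rates correspond to
$\epsilon=3\times10^{-6}$, $2\times10^{-5}$ and $1.4\times10^{-4}$. We quote
$\lambda_0\propto\epsilon$ and $B\propto\epsilon^{-1}$ at the middle value. The
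last two rows use the bounds~\erf{worst}, with $w_0T$ in place of
$(2\pi f_{\rm rms}\rho)^2$.}
\label{tab1}
\end{table}

\section{Using LISA for a black hole census}
\label{app}
An EMRI catalogue contains more information about the abundance of black holes
than its counts reveal. In the first row of Table~\ref{tab1}, at the reference
rate, $250$ events give $\Delta\ln{\cal R}\approx0.3$ and $1000$ events give
$0.16$. These errors dominate the Poisson error in the counts, so they are also
the statistical errors in $\ln n$. Suppose the events are spread uniformly in
$\ln M$ over $3\times10^5$--$3\times10^6M_\odot$, so that $\ln M$ has standard
deviation $0.66$, and that $I$ keeps its tabulated value. Linear regression
then gives $\Delta\alpha\approx0.5$ and $0.24$ respectively, with no prior on
$\beta$. The counts alone leave $\alpha$ undetermined for any number of events.
A non-detection of the delay would also be useful, since an upper limit on
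$\epsilon$ is a lower limit on $n$.

These numbers are benchmarks rather than a mission forecast. The
bounds~\erf{worst} establish that the measurement converges for any rate of
orbital evolution, but they are too weak to guarantee a useful result from LISA
at the reference rate. The stronger results use the limit $T\ll\tau_{pl}$ and
an assumed $f_{\rm rms}$. About a quarter of detected EMRIs are expected to
plunge after the mission ends~\cite{Oliver}, and even for these
$T/\tau_{pl}$ will often not be small. We have not evaluated the projection for
relativistic waveforms near plunge. Equations~\erf{sdef}--\erf{var} apply to
them unchanged, and this is the most important calculation still to be done.
Our estimator uses only one filter per event and an upper bound on the shot
noise, so there is also room for improvement.

The conversion from $\epsilon$ to ${\cal R}$ has its own uncertainties. A
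factor of two in $Z_c$ changes ${\cal R}$ by a factor of $1.7$. We have also
extrapolated the cusp from periods of years to periods of centuries. For a
density proportional to $r^{-\gamma}$ the exponent $6/5$ becomes
$3/(6-2\gamma)$, and taking $\gamma=3/2$ or $2$ changes the reference rate by a
factor of a few. Depletion of the loss cone introduces an anisotropy that
corrects $S$ at relative order $1/L$. Below about $3\times10^5M_\odot$ a single
passage can change the orbit substantially~\cite{QS,Mancieri}, and
Eq.~\erf{rate} should be replaced by a numerically calibrated relation. The
measurement of $\epsilon$ itself does not use that relation.

Finally, any unmodelled phase error will add to the measured variance. The
templates, including their treatment of resonances, must be accurate to well
below $0.02\,$rad in the component selected by the filter. Inspirals formed in
gas discs do not obey Eq.~\erf{rate} and must be separated from the sample. The
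model offers two checks on such contamination. The excess variance should scale
with $f_{\rm rms}$ and $T$ as in Eq.~\erf{lambda}, and a single stellar mass
neighbour can never contribute more than the $y_{\max}$ of Eq.~\erf{Bbound}.

\end{document}
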